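# Photon pairs superposed with the vacuum versus entangled coherent states: optimal teleportation under photon loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We optimize the teleportation of a qubit under photon loss over both the entangled source and the protocol, allowing all local operations and classical communication. For arms with transmissivities $\eta_A$ and $\eta_B$, each carrying at most one photon, the optimal deterministic fidelity is $(2+\sqrt{\eta_A\eta_B})/3$. An entangled photon pair (EPP) gives only $(2+\eta_A\eta_B)/3$. The optimum is approached by a superposition of the vacuum and a multimode photon pair. With the same processing, broadband down-converted light containing $\ln2$ photons per arm on average outperforms the EPP and every even or odd entangled coherent state (ECS), at every loss and success probability. For arbitrary bounded photon statistics, we obtain the exact optimum when one arm is lossy and its exact leading term when both arms suffer heavy loss.

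## I. INTRODUCTION

Photon loss is the main obstacle to distributing optical entanglement, and different entangled states respond to it very differently. The choice of source is therefore a basic question for long-distance teleportation. Two familiar candidates are the EPP and the ECS [1,2].

Park and Jeong [3] compared them using a fixed linear-optical protocol for each. They found that the odd ECS gives a higher fidelity and a higher success probability when the loss is heavy. The comparison was later extended to the concurrence [4] and to qubits made of the vacuum and a single photon [5].

Optimal protocols are known when each party holds one qubit. Verstraete and Verschelde [6] found the best deterministic use of any two-qubit state under local operations and classical communication (LOCC). For one lossy mode carrying at most one photon, Bandyopadhyay and Ghosh [7] showed that the best source is partially entangled, with fidelity $(2+\eta)/3$ at transmissivity $\eta$. Partial entanglement also helps when both qubits are damped [8]. For general optical states, communication rates over many channel uses have been studied in depth [9,10], but these rates do not determine the fidelity available from a single pulse.

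It is thus natural to ask for the best source and protocol with a given number of photons, when the number of modes is free. We obtain four results.

1. With at most one photon per arm, the optimal deterministic fidelity is $(2+\sqrt{\eta_A\eta_B})/3$ at every loss. For one lossy arm, this replaces $\eta$ in the single-mode optimum [7] by $\sqrt\eta$.
2. A broadband source with $\ln 2$ photons per arm outperforms both the EPP and the ECSs. With $\ln2/(\eta_A\eta_B)$ photons per arm, it permits deterministic teleportation with fidelity arbitrarily close to one.
3. For one lossy arm, we find the optimum for every bounded photon-number distribution, loss and success probability.
4. For two arms of small transmissivity $\eta$, at most $N$ photons per arm and fixed success probability $P$, the optimal fidelity is $2/3+\xi_N\eta/(3\sqrt P)+O(\eta^{3/2})$. Here $\xi_N$ is the largest zero of the Hermite polynomial $\mathrm{He}_{N+1}$.

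All four rest on a measurement that removes photons whose partners were lost, while preserving the coherence between the vacuum and an intact pair. It is a coherent counterpart of the exchange of random supersets in the set-disjointness protocol of Håstad and Wigderson [11]. Letting the measurement choose where the entanglement ends up is also the idea of random distillation [12].

Throughout, local operations are ideal, and optimal values are suprema over sources with finitely many modes.

## II. DECOHERENCE OF ECSs, EPPs AND MULTIMODE PAIRS

A source sends one arm to Alice and the other to Bob. Each mode of arm $A$ ($B$) is mixed with the vacuum at a beam splitter of transmissivity $\eta_A$ ($\eta_B$). We write $\tau=\eta_A\eta_B>0$. Whenever ECSs are discussed we take $\eta_A=\eta_B=\eta<1$, so that $\eta=1-r^2$ in terms of the normalized time $r$ of Ref. [3].

### A. States after photon losses

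The EPP survives with probability $\tau$ and otherwise becomes separable.

Up to a local phase shift, the even and odd ECSs are proportional to $|\alpha,\alpha\rangle\pm|-\alpha,-\alpha\rangle$, with $\alpha>0$. Let $|\pm\rangle$ be the normalized even and odd superpositions of $|\sqrt\eta\alpha\rangle$ and $|-\sqrt\eta\alpha\rangle$. Put $s=e^{-2\eta\alpha^2}$, $q=e^{-4(1-\eta)\alpha^2}$ and $Z_\pm=1\pm qs^2$. The decohered states [1–3] are

$$
\rho^\pm=\frac{(1\pm q)|e\rangle\langle e|+(1\mp q)|o\rangle\langle o|}{4Z_\pm},\tag{1}
$$

where $|e\rangle=(1+s)|{++}\rangle+(1-s)|{--}\rangle$ and $|o\rangle=\sqrt{1-s^2}\,(|{+-}\rangle+|{-+}\rangle)$.

Our sources are built from *blocks*. A block has a $d\times d$ array of modes in each arm, and its state is a superposition of

$$
|\mathrm{vac}\rangle=|0\rangle|0\rangle,\qquad |\mathrm{pair}\rangle=\frac1d\sum_{\mu,\nu=1}^d|\mu\nu\rangle|\mu\nu\rangle .\tag{2}
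$$

Here $|\mu\nu\rangle$ is one photon in row $\mu$ and column $\nu$.

If no photon is lost, the amplitude of $|\mathrm{pair}\rangle$ is multiplied by $\sqrt\tau$. Otherwise the pair leaves one of three incoherent remnants:

- a photon in a uniformly random mode of Alice, with probability $\epsilon_A=\eta_A(1-\eta_B)$;
- a photon in a uniformly random mode of Bob, with probability $\epsilon_B=\eta_B(1-\eta_A)$;
- the vacuum, with probability $(1-\eta_A)(1-\eta_B)$.

### B. Removal of unpaired photons

Alice measures the row and Bob the column, using the Kraus operators

$$
A_\mu=\frac{|0\rangle\langle0|}{\sqrt d}+\sum_\nu|\mu\nu\rangle\langle\mu\nu|,\qquad
B_\nu=\frac{|0\rangle\langle0|}{\sqrt d}+\sum_\mu|\mu\nu\rangle\langle\mu\nu| .\tag{3}
$$

Each set is complete on the states with at most one photon. A party holding the vacuum obtains a random outcome. The parties exchange their outcomes, and each keeps only mode $(\mu,\nu)$. We call this procedure *sifting*.

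For each of the $d^2$ outcomes, $A_\mu\otimes B_\nu$ maps $|\mathrm{vac}\rangle$ to $|00\rangle/d$ and $|\mathrm{pair}\rangle$ to $|11\rangle/d$ in the kept modes. Their superposition is therefore undisturbed. An unpaired photon, in contrast, lies in the kept mode only with probability $1/d$, because the other party's outcome is random.

Loss followed by sifting thus acts on an operator $X$ of the block as

$$
X\mapsto KXK^\dagger+\langle\mathrm{pair}|X|\mathrm{pair}\rangle\Big[(1-\tau-2\delta)|00\rangle\langle00|+\frac{\epsilon_A}{d}|10\rangle\langle10|+\frac{\epsilon_B}{d}|01\rangle\langle01|\Big],\tag{4}
$$

where

$$
K=|00\rangle\langle\mathrm{vac}|+\sqrt\tau\,|11\rangle\langle\mathrm{pair}|,\qquad \delta=\frac{\epsilon_A+\epsilon_B}{2d}.
$$

As $d\to\infty$, the two independent losses become a single amplitude damping of the pair, with transmissivity $\tau$. No postselection is involved. By counting photons in the discarded modes, the parties can also learn which blocks held an unpaired photon. For $m$ blocks, these limiting statements hold with trace-norm error $O(m/d)$.

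### C. Entanglement available for teleportation

Consider any LOCC protocol that uses a shared state $\rho$ to teleport a qubit and that may abort. Let $\mathcal E$ be the map on the qubit associated with success. We define

$$
P=\int d\phi\,\mathrm{Tr}\,\mathcal E(\phi),\qquad F=\frac1P\int d\phi\,\langle\phi|\mathcal E(\phi)|\phi\rangle,
$$

with uniform averages over pure inputs.

Teleporting half of $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$ defines an LOCC map $\mathcal D$ from $\rho$ to an unnormalized two-qubit state of trace $P$. For each Kraus operator $E$ of $\mathcal E$, the average of $|\langle\phi|E|\phi\rangle|^2$ is $(|\mathrm{Tr}E|^2+\mathrm{Tr}E^\dagger E)/6$. Hence [13]

$$
F=\frac23+\frac{2g}{3P},\qquad g=\langle\Phi|\mathcal D(\rho)|\Phi\rangle-\frac P2 .\tag{5}
$$

Conversely, any such $\mathcal D$ followed by standard teleportation attains Eq. (5), with a success probability independent of the input.

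We call $g$ the *advantage* and denote its optimum by $g(P)$. An abort can be replaced by the output $|00\rangle$, which has zero advantage, and one can always abort at random. Thus $g(P)$ is nondecreasing and $g(P)/P$ is nonincreasing. In particular, small errors in $P$ can be corrected at a small cost in $g$.

Write $P=\mathrm{Tr}\Lambda\rho$ and $g=\mathrm{Tr}G\rho$, with $\Lambda=\mathcal D^\dagger(I)$ and $G=\mathcal D^\dagger(|\Phi\rangle\langle\Phi|-I/2)$. As in Refs. [6,14], we use

$$
0\le\Lambda\le I,\qquad-\frac\Lambda2\le G\le\frac\Lambda2,\qquad W\equiv-G^{T_B}\ge0,\tag{6}
$$

where $T_B$ is the partial transpose. The last relation holds because $\mathcal D$ has product Kraus operators and $(I/2-|\Phi\rangle\langle\Phi|)^{T_B}$ is the singlet projector. It implies $\langle x|G|x\rangle\le0$ for every product vector $x$.

Now take an unnormalized pure state $\varphi=x+y$, where $x$ is a product vector and $\|y\|^2=w$. The seminorms $\|z\|_\pm=\langle z|(\Lambda/2\pm G)|z\rangle^{1/2}$ satisfy $\|x\|_+\le\|x\|_-$. The triangle inequality then gives

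$$
\sqrt{P/2+g}-\sqrt{P/2-g}=\|\varphi\|_+-\|\varphi\|_-\le\|y\|_++\|y\|_-\le\sqrt{2w}.
$$

Solving for $g$, we obtain $g\le h(P,w)$, where

$$
h(P,w)=\inf_{0<t\le1}\frac12\Big[t(P-w)+\frac wt\Big]=
\begin{cases}\sqrt{w(P-w)},&w\le P/2,\\[2pt] P/2,&w\ge P/2.\end{cases}\tag{7}
$$

The function $h$ is concave, homogeneous and nondecreasing in both arguments. Suppose that $\rho=\sum_k|\varphi_k\rangle\langle\varphi_k|$ and that $\varphi_k$ is at squared distance $w_k$ from a product vector. Then

$$
g\le\sum_kh(P_k,w_k)\le h\Big(P,\sum_kw_k\Big),\qquad P_k=\langle\varphi_k|\Lambda|\varphi_k\rangle .\tag{8}
$$

The smallest admissible $w$ for a vector $\varphi$ is $\|\varphi\|^2-\lambda_1$, where $\lambda_1$ is its largest squared Schmidt coefficient, or Schmidt weight.

For the converse direction we use Nielsen's theorem [15]: a pure state can be converted deterministically into any pure state whose Schmidt weights majorize its own. Suppose that

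$$
\lambda_1\le\lambda\equiv\max\{\|\varphi\|^2-w,\ \|\varphi\|^2/2\}.\tag{9}
$$

Then $\varphi$ can be converted into a two-qubit state with weights $(\lambda,\|\varphi\|^2-\lambda)$. For any $P\le\|\varphi\|^2$, a local filter lowers these weights to $(P-w',w')$, where $w'=\min(w,P/2)$. Condition (9) therefore guarantees that the advantage $h(P,w)$ is attainable.

## III. TELEPORTATION WITH OPTIMAL SOURCES AND PROTOCOLS

### A. ECS and EPP

We first give the two conventional sources their best protocols. For the EPP only the surviving Bell state contributes, and the parties can recognize it locally. Hence

$$
g_{\rm EPP}(P)=\tfrac12\min(P,\tau).\tag{10}
$$

For the ECSs we follow the method of Ref. [6]. If $\Delta\ge0$ and $(\rho+\Delta)^{T_B}\ge0$, Eq. (6) gives $g\le-\mathrm{Tr}G\Delta\le\mathrm{Tr}\Delta/2$.

Without any filtering, the even ECS has the advantage

$$
g_+=\frac{q(1-s^2)}{2Z_+}=\frac{e^{4\eta\alpha^2}-1}{2(e^{4\alpha^2}+1)} .\tag{11}
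$$

The choice $\Delta=g_+(|{+-}\rangle\langle{+-}|+|{-+}\rangle\langle{-+}|)$ shows that this is optimal at $P=1$.

For the odd ECS, put

$$
u_\pm=\frac{(1-q)(1\pm s)^2}{4Z_-},\qquad z=\frac{(1+q)(1-s^2)}{4Z_-},\qquad x=\min(1,z/u_+).
$$

Alice applies the filter $x|+\rangle\langle+|+|-\rangle\langle-|$. On failure, the parties output a product state of zero advantage. With respect to the Bell state $(|{+-}\rangle+|{-+}\rangle)/\sqrt2$, this gives $g_-=xz-(x^2u_++u_-)/2$. Since $z^2\ge u_+u_-$, the operator

$$
\Delta=(z/x-u_+)|{++}\rangle\langle{++}|+(xz-u_-)|{--}\rangle\langle{--}|
$$

meets both conditions above, and its trace is $2g_-$. The optimum at $P=1$ is therefore

$$
2g_-=\begin{cases}\dfrac{\sinh^2(\eta\alpha^2)}{\sinh[2(1-\eta)\alpha^2]\,\sinh(2\alpha^2)},&\eta\le2/3,\\[3mm]
\dfrac{\sinh[2(2\eta-1)\alpha^2]}{\sinh(2\alpha^2)},&\eta\ge2/3.\end{cases}\tag{12}
$$

Because $\sinh(cy)\le c\sinh y$ for $0\le c\le1$ and $y\ge0$, the two lines are at most $\eta^2/[4(1-\eta)]$ and $2\eta-1$. Both are below $\eta^2$. Since $g(P)\le\min\{P/2,g(1)\}$, *the odd ECS never outperforms the EPP once the protocols are optimized.*

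This does not contradict Ref. [3], where the protocols are fixed, an empty output mode is accepted with zero fidelity, and conditional fidelities are averaged over inputs. The even ECS does outperform the EPP at heavy loss, since $g_+$ is of first order in $\eta$.

We also need a bound for both parities at every $P$. Equation (1) is an equal mixture of the two normalized vectors

$$
\frac{\sqrt{1\pm q}\,|e\rangle+\sigma\sqrt{1\mp q}\,|o\rangle}{2\sqrt{Z_\pm}},\qquad\sigma=1,-1.
$$

Each has concurrence $C=(e^{4\eta\alpha^2}-1)/(e^{4\alpha^2}\pm1)$, and $C\le\eta$ by convexity of the exponential. Its smaller Schmidt weight is $(1-\sqrt{1-C^2})/2\le\eta^2/2$. Equations (8) and (10) give

$$
g(P)\le h(P,\eta^2/2)\quad\text{for the EPP and all even and odd ECSs.}\tag{13}
$$

### B. At most one photon in each arm

Let the source emit one block in the state

$$
\sqrt{1-p}\,|\mathrm{vac}\rangle+\sqrt p\,|\mathrm{pair}\rangle .\tag{14}
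$$

By Eq. (4), sifting yields $g=\sqrt{\tau p(1-p)}-p\delta$ with $P=1$. Maximizing over $p$ gives

$$
F_d=\frac{2+\sqrt{\tau+\delta^2}-\delta}{3},\qquad\delta=\frac{\eta_A+\eta_B-2\eta_A\eta_B}{2d}.\tag{15}
$$

For $d=1$, Eq. (14) is the partially entangled state of Refs. [7,8], and $\eta_A=1$ reproduces $(2+\eta_B)/3$. In the presence of loss, $F_d$ increases strictly with $d$, so four modes per arm already give an improvement. Its limit is $(2+\sqrt\tau)/3$.

We now show that no source with at most one photon per arm does better. By linearity, the source may be taken to be a pure state $\psi$. An arm that loses its photon is left in the vacuum. The output is therefore a separable operator plus the projector on the unnormalized vector $(K_A\otimes K_B)\psi$, where

$$
K_A=|0\rangle\langle0|+\sqrt{\eta_A}\,(I-|0\rangle\langle0|)
$$

and $K_B$ is defined similarly. Equation (8) gives

$$
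g\le\gamma\big((K_A\otimes K_B)\psi\big),\qquad \gamma(\varphi)\equiv h(\|\varphi\|^2,\|\varphi\|^2-\lambda_1).
$$

The function $\gamma$ has the variational form

$$
\gamma(\varphi)=\tfrac12\inf_H\,\langle\varphi|H\otimes I|\varphi\rangle,\tag{16}
$$

where $H$ runs over positive operators whose two lowest eigenvalues $h_1\le h_2$ satisfy $h_1h_2\ge1$. Indeed, with $t=\min(h_1,1)$,

$$
\langle\varphi|H\otimes I|\varphi\rangle\ge h_1\lambda_1+h_2(\|\varphi\|^2-\lambda_1)\ge t\lambda_1+\frac{\|\varphi\|^2-\lambda_1}{t}.
$$

Equality holds for $H=\mathrm{diag}(t,1/t,1/t,\dots)$ in the Schmidt basis, and Eq. (7) then gives Eq. (16).

The condition on $H$ is equivalent to $\wedge^2H\ge I$, where $\wedge^2H$ is the restriction of $H\otimes H$ to the antisymmetric subspace. Since the vacuum is one-dimensional, the eigenvalues of $\wedge^2K_A$ are at most $\sqrt{\eta_A}$. If $H$ is admissible, then so is $H'=\sqrt{\eta_A}K_A^{-1}HK_A^{-1}$, because

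$$
\wedge^2H'\ge\eta_A(\wedge^2K_A)^{-2}\ge I .
$$

Using $H'$ in Eq. (16) gives $\gamma((K_A\otimes I)\varphi)\le\sqrt{\eta_A}\,\gamma(\varphi)$. The same argument applies to Bob, and $\gamma(\psi)\le1/2$. Thus $g\le\sqrt\tau/2$.

Together with Eq. (15), this determines the *optimal deterministic fidelity over all sources with at most one photon per arm and all LOCC protocols:*

$$
\boxed{F_{\rm opt}=\frac{2+\sqrt{\eta_A\eta_B}}{3}.}\tag{17}
$$

The excess over the classical value $2/3$ is $1/\sqrt\tau$ times that of the EPP. The limiting source has $p=1/2$, so it uses half as many photons on average.

### C. Broadband down-conversion

We next take $m$ independent blocks in the state (14), with $p=\bar n/m\le1/2$. Each arm then contains $\bar n$ photons on average.

For large $m$ this is ordinary down-converted light. To see this, consider $d^2$ two-mode squeezed vacua, each with $p/d^2$ photons per mode. Their amplitudes on $|\mathrm{vac}\rangle$ and $|\mathrm{pair}\rangle$ are

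$$
(1+p/d^2)^{-d^2/2}\ge\sqrt{1-p},\qquad \sqrt p\,(1+p/d^2)^{-(d^2+1)/2}\ge\sqrt p\,(1-p).
$$

Their overlap with Eq. (14) is thus at least $1-p^2$. For $m$ blocks the overlap is at least $1-\bar n^2/m$.

After loss and sifting with $d\to\infty$, compare each block with the pure state $|\chi\rangle=\sqrt{1-\tau p}\,|00\rangle+\sqrt{\tau p}\,|11\rangle$. By Eq. (4), the fidelity between them is

$$
(1-\tau p)^2+\tau^2p^2+2\tau p\sqrt{(1-\tau p)(1-p)}\ \ge\ 1-2\tau p^2 .
$$

The whole output therefore has fidelity at least $1-2\tau\bar n^2/m$ with $|\chi\rangle^{\otimes m}$. In other words, sifting purifies the lossy light deterministically.

The largest Schmidt weight of $|\chi\rangle^{\otimes m}$ is $(1-\tau p)^m$, which tends to $e^{-\tau\bar n}$. By Eq. (9), the broadband limit ($d\to\infty$, then $m\to\infty$) gives

$$
\boxed{g(P)=h\big(P,\,1-e^{-\tau\bar n}\big).}\tag{18}
$$

No other protocol does better with this source. Before sifting, each lossy block decomposes into its no-loss vector and product vectors, and their largest Schmidt weights add up to $1-\tau p$. Largest Schmidt weights multiply under tensor products. Equation (8) therefore applies with $\sum_kw_k=1-(1-\tau p)^m$.

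Two consequences follow. First, take $\bar n=\ln2$ and equal losses. Concavity gives $1-2^{-\eta^2}>\eta^2/2$ for $0<\eta<1$. Comparing Eqs. (13) and (18), *this one source gives a higher fidelity than the EPP and every even or odd ECS, at every loss and every success probability, unless both fidelities equal one.*

Second, the fidelity tends to one with success probability

$$
P=\min\{1,\ 2(1-e^{-\tau\bar n})\}.\tag{19}
$$

Teleportation thus becomes deterministic and arbitrarily accurate at the finite photon number $\bar n=(\ln2)/\tau$. At that point the probability that no intact pair arrives is still $1/2$. This component is useful because it remains coherent with the others. With any finite number of independent EPPs, the corresponding component is a separable admixture, and the deterministic fidelity stays below one.

### D. Photon losses in one arm

Suppose that Alice holds the source, so that $\eta_A=1$ and $\eta_B=\eta<1$. Let Bob's arm have the photon-number distribution $p_0,\dots,p_N$, and place no restriction on Alice's arm. Define

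$$
v_k=p_k(1-\eta)^k,\qquad w_k=\sum_{i\ge1}p_{k+i}\binom{k+i}{k}(1-\eta)^k\eta^i .\tag{20}
$$

These are the probabilities that exactly $k$ photons are lost while Bob receives, respectively, none or at least one.

Decompose the source into pure states and resolve the environment in the Fock basis. For each resulting vector, the component in which Bob has the vacuum is a product vector. Grouping the terms of Eq. (8) by the number of lost photons gives $g\le\sum_kh(P_k,w_k)$, where $0\le P_k\le v_k+w_k$ and $\sum_kP_k=P$.

To attain this bound, use $m\ge N+1$ blocks in the state

$$
|\Psi\rangle=\sum_{l=0}^N\sqrt{p_l}\,\binom ml^{-1/2}\sum_{|S|=l}|\mathrm{pair}\rangle^{\otimes S}|\mathrm{vac}\rangle^{\otimes S^c},\tag{21}
$$

where $S$ is the set of occupied blocks. Every lost photon leaves its partner with Alice. Sifting with $d\to\infty$ therefore reveals the set $L$ of blocks that lost a photon. For $|L|=k$, the remaining state is the pure state

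$$
\sum_{i\ge0}\Big[p_{k+i}(1-\eta)^k\eta^i\Big/\binom m{k+i}\Big]^{1/2}\sum_{|S|=i,\ S\cap L=\emptyset}|S\rangle|S\rangle,
$$

where $|S\rangle$ lists the occupied kept modes.

There are $\binom mk$ equivalent sets $L$, and

$$
\binom mk\binom{m-k}i=\binom m{k+i}\binom{k+i}k .
$$

After summing over $L$, the empty set $S$ has weight $v_k$ and the other sets have total weight $w_k$. Each of the latter weights occurs $\binom{m-k}{i}\ge2$ times, so none exceeds $w_k/2$. Condition (9) holds, and every term $h(P_k,w_k)$ is attainable.

The *optimum over all sources with the given photon statistics and all LOCC protocols* is therefore

$$
\boxed{g_{\rm opt}(P)=\max\Big\{\sum_kh(P_k,w_k):\ 0\le P_k\le v_k+w_k,\ \sum_kP_k=P\Big\}.}\tag{22}
$$

For $P=1$ it is simply $\sum_kh(v_k+w_k,w_k)$.

The upper bound also applies to unbounded distributions. If the mean photon number is $\bar n$, Jensen's inequality gives $\sum_kv_k\ge(1-\eta)^{\bar n}$, and hence $g\le h(P,1-(1-\eta)^{\bar n})$. Let $\bar n_*$ be the least mean photon number that allows deterministic teleportation with fidelity arbitrarily close to one. This bound and Eq. (19) give

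$$
\frac{\ln2}{\eta}-\ln2\ \le\ \frac{\ln2}{-\ln(1-\eta)}\ \le\ \bar n_*\ \le\ \frac{\ln2}{\eta}.\tag{23}
$$

Down-converted light is thus within $\ln2$ photons of the best possible source at every loss.

### E. Heavy photon losses in both arms

Finally, let $\eta_A=\eta_B=\eta\to0$ at fixed $P>0$. Let $n$ be the total photon number of the source, and assume $\langle n^3\rangle\le\kappa$. The constants in the upper bound below depend only on $\kappa$ and $P$, and not on the protocol or the number of modes. With $p_l$ the photon-number distribution in Bob's arm, the relevant parameter is

$$
\beta=\sum_l\sqrt{(l+1)\,p_l\,p_{l+1}} .\tag{24}
$$

**Expansion of the advantage.** Let $a_i$ and $b_j$ be the annihilation operators of the two arms. If $C$ and $C'$ are products of $k$ and $k'$ of them, the lossy state obeys

$$
\langle0|C\rho\,C'^\dagger|0\rangle=\eta^{(k+k')/2}\big\langle C'^\dagger(1-\eta)^nC\big\rangle .\tag{25}
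$$

The average on the right is taken in the source. This follows from $|0\rangle\langle0|={:}e^{-n}{:}$ and the rescaling of normally ordered operators under loss.

At least $k$ photons arrive with probability at most $\eta^k\langle n^k\rangle$. By the Cauchy–Schwarz inequality, the part of $\rho$ with $k+k'\ge3$ has trace norm $O(\eta^{3/2})$. Since $0\le1-(1-\eta)^n\le\eta n$, replacing $(1-\eta)^n$ by $1$ in the parts with $k+k'=1,2$ also costs $O(\eta^{3/2})$. The vacuum population is $1-O(\eta)$.

Restrict $W$ to at most two photons per arm. Denote a photon in mode $i$ by $|i\rangle$, and define

$$
x_0=W^{1/2}|0,0\rangle,\quad x_i=W^{1/2}|i,0\rangle,\quad y_j=W^{1/2}|0,j\rangle,\quad\omega=\|x_0\|^2 .
$$

For any product vector $x$, Eq. (6) implies $\langle x|W|x\rangle\le\|x\|^2/2$, and therefore

$$
|\langle0,0|W|x\rangle|\le\sqrt{\omega/2}\,\|x\|.\tag{26}
$$

It follows that $g\le-\omega+O(\sqrt{\eta\omega})+O(\eta)$. Only $g\ge0$ is of interest, so we may assume $\omega=O(\eta)$.

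By Eq. (26), the terms containing $\langle a_ia_{i'}\rangle$ and $\langle b_jb_{j'}\rangle$ contribute $O(\eta\sqrt\omega)=O(\eta^{3/2})$. The terms containing $\langle b_j^\dagger a_i\rangle$ multiply $\langle0,j|G|i,0\rangle=-\langle0,0|W|i,j\rangle$. The matrix $\langle b_j^\dagger a_i\rangle$ has trace norm at most $\langle n\rangle$, so its singular value decomposition and Eq. (26) give the same estimate.

Put $\tilde a_i=a_i-\langle a_i\rangle$ and $\tilde b_j=b_j-\langle b_j\rangle$. Completing the square in the remaining terms yields

$$
g=-\Big\|x_0+\sqrt\eta\Big(\sum_i\langle a_i\rangle x_i+\sum_j\langle b_j\rangle^*y_j\Big)\Big\|^2-\eta Q+O(\eta^{3/2}),\tag{27}
$$

where

$$
Q=\sum_{i,i'}\langle\tilde a_{i'}^\dagger\tilde a_i\rangle\langle x_{i'}|x_i\rangle+\sum_{j,j'}\langle\tilde b_{j'}^\dagger\tilde b_j\rangle\langle y_j|y_{j'}\rangle+2\,\mathrm{Re}\sum_{i,j}\langle\tilde a_i\tilde b_j\rangle\langle y_j|x_i\rangle .
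$$

**Lower bound on $Q$.** Let $\psi=\sum_l\psi_l$ be a purification of the source, where $\psi_l$ has $l$ photons in Bob's arm. For $p_l>0$, define

$$
c_{il}=\langle\psi_l|\tilde a_i|\psi_l\rangle/p_l,\qquad e_{il}=(\tilde a_i-c_{il})^\dagger\psi_l .
$$

The vectors $e_{il}$ have $l$ photons in Bob's arm and are orthogonal to $\psi_l$. Let $E_l$ be the matrix with these columns. The commutation relations give $E_l^\dagger E_l=p_lI+R_l$, where

$$
(R_l)_{ii'}=\langle\psi_l|(\tilde a_{i'}-c_{i'l})^\dagger(\tilde a_i-c_{il})|\psi_l\rangle
$$

is a positive semidefinite matrix.

Let $k_{il}$ be the columns of $p_lE_l(p_lI+R_l)^{-1}$. Their Gram matrix is $p_l^2(p_lI+R_l)^{-1}\le p_lI$. The Gram matrix of the vectors $e_{il}-k_{il}$ is $R_l^2(p_lI+R_l)^{-1}\le R_l$. Hence the vectors

$$
f_i=\tilde a_i^\dagger\psi-\sum_lk_{il}=\sum_l\big(c_{il}^*\psi_l+e_{il}-k_{il}\big)
$$

satisfy the matrix inequality $[\langle f_i|f_{i'}\rangle]\le[\langle\tilde a_{i'}^\dagger\tilde a_i\rangle]$. Because $k_{il}\perp\psi_l$, we also have

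$$
\langle\tilde a_i\tilde b_j\rangle=\langle f_i|\tilde b_j\psi\rangle+Y_{ij},\qquad Y_{ij}=\sum_l\langle k_{il}|b_j\psi_{l+1}\rangle .
$$

With a bar denoting complex conjugation, these relations give

$$
Q\ge\Big\|\sum_if_i\otimes\bar x_i+\sum_j\tilde b_j\psi\otimes\bar y_j\Big\|^2+2\,\mathrm{Re}\sum_{i,j}Y_{ij}\langle y_j|x_i\rangle .\tag{28}
$$

We bound the two factors of the last sum in the Hilbert–Schmidt norm. The Gram bound on the $k_{il}$ gives

$$
\|Y\|_2\le\sum_l\Big(p_l\sum_j\|b_j\psi_{l+1}\|^2\Big)^{1/2}=\beta .
$$

For the other factor, $\langle y_j|x_i\rangle=-\langle0,0|G|i,j\rangle$. Equation (6) lets us write $G=\Lambda^{1/2}T\Lambda^{1/2}$ with $\|T\|\le1/2$, so that

$$
\sum_{i,j}|\langle y_j|x_i\rangle|^2\le\|G|0,0\rangle\|^2\le\tfrac14\langle0,0|\Lambda|0,0\rangle=\tfrac14P+O(\sqrt\eta).
$$

Equations (27) and (28) now show that every source and protocol obey

$$
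g\le\eta\beta\sqrt P+O(\eta^{3/2}).\tag{29}
$$

**Attaining the bound.** For a bounded distribution $p_0,\dots,p_N$, use the source (21) and sift with $d\to\infty$. The resulting state $\sigma$ is supported on the vectors $|S\rangle|S\rangle$. For a given block $j$, we apply Eq. (4) and sum over the $\binom{m-1}{l}$ sets of $l$ other blocks whose pairs were damaged. This gives

$$
\langle\emptyset,\emptyset|\sigma|\{j\},\{j\}\rangle=\sqrt{\frac\tau m}\,\sum_l(1-\tau)^l\sqrt{(l+1)(1-l/m)\,p_lp_{l+1}} .\tag{30}
$$

Alice now performs a measurement with three kinds of outcomes:

- On $\sqrt{P/m}\,|\emptyset\rangle\langle\emptyset|+|\{j\}\rangle\langle\{j\}|$, for $j=1,\dots,m$, both parties keep the qubits of block $j$.
- On the projector onto $|S|\ge2$, they output $|00\rangle$.
- On $\sqrt{1-P}\,|\emptyset\rangle\langle\emptyset|$, they abort.

The success probability is $P+O(\tau)$, and the advantage is $\sqrt{mP}$ times Eq. (30). For $m\to\infty$ and $\tau=\eta^2$, the advantage is $\eta\beta\sqrt P+O(\eta^3)$. The leading term of Eq. (29) is therefore exact for every bounded photon-number distribution.

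It remains to choose the distribution. With at most $N$ photons, $2\beta$ is the expectation value, in the unit vector $(\sqrt{p_l})$, of the tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt N$. The characteristic polynomials of these matrices obey the Hermite recursion $\mathrm{He}_{l+1}(\xi)=\xi\,\mathrm{He}_l(\xi)-l\,\mathrm{He}_{l-1}(\xi)$. The largest eigenvalue is thus the largest zero $\xi_N$ of $\mathrm{He}_{N+1}$, and its eigenvector has positive entries.

The *optimum over all sources with at most $N$ photons per arm and all LOCC protocols* is therefore

$$
\boxed{F_{\rm opt}=\frac23+\frac{\xi_N\,\eta}{3\sqrt P}+O(\eta^{3/2}),}\tag{31}
$$

with $\xi_1=1$, $\xi_2=\sqrt3$ and $\xi_3=(3+\sqrt6)^{1/2}$. The case $N=P=1$ agrees with Eq. (17).

If the mean photon number $\bar n$ is fixed instead, the Cauchy–Schwarz inequality gives $\beta\le\sqrt{\bar n}$. Equation (18) gives $g=\eta\sqrt{\bar nP}+O(\eta^3)$. Broadband down-conversion is thus optimal to leading order among sources with that mean and a bounded third moment. Table I collects the deterministic results.

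**Table I.** Leading term of $3F-2$ for $P=1$ and $\eta_A=\eta_B=\eta\to0$.

| Source | $3F-2$ |
|---|---|
| Odd ECS | at most $\eta^2/4$ |
| EPP | $\eta^2$ |
| Even ECS | $4\alpha^2\eta/(e^{4\alpha^2}+1)$ |
| Partially entangled qubits [8], Eq. (15) with $d=1$ | $(\sqrt2-1)\,\eta$ |
| Optimum with at most one photon per arm | $\eta$ |
| Optimum with at most $N$ photons per arm | $\xi_N\,\eta$ |
| Broadband down-conversion | $2\sqrt{\bar n}\,\eta$ |

## IV. CONCLUSIONS

We have extended the comparison of ECSs and EPPs to an optimization over sources and LOCC protocols. A weak broadband down-conversion source outperforms both at all losses and success probabilities. Within the photon budget of the EPP, the optimal deterministic fidelity is $(2+\sqrt{\eta_A\eta_B})/3$. The square root appears because the teleportation advantage comes from the amplitude of a surviving pair, which interferes with the vacuum. The additional modes serve to remove the unpaired photons that would otherwise mask this interference.

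For general photon statistics, we have solved the problem exactly when one arm is lossy and to leading order when both arms are very lossy. The exact optimum for two lossy arms with several photons at intermediate loss remains open.

Losses that precede the local processing, such as coupling losses, can be absorbed into $\eta_A$ and $\eta_B$. Imperfections within the processing, including the inefficient Bell measurement studied in Ref. [3], can only lower the fidelity, so our upper bounds still apply. Attaining them requires a shared phase reference and the nondestructive measurement (3), for which we have not given a linear-optical implementation. The case $d=2$ already exceeds the single-mode optimum of Ref. [7] and would be a natural first target.
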